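# Tape Diagrams without Biproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tape diagrams present the free rig category with finite biproducts. We determine when the same diagrams, with the same axioms, remain complete once the biproducts are dropped. For signatures with non-zero arities and coarities, we give necessary and sufficient conditions for completeness with respect to arbitrary rig categories, and to those with finite coproducts or finite products. The same conditions decide when finite-dimensional vector spaces are complete for these structures. We also prove that the equations of vector spaces have no finite axiomatisation in any of the three languages.

## 1 Introduction

A diagrammatic language can replace a term syntax when it identifies exactly the terms that the axioms identify. String diagrams do this for symmetric monoidal categories [9]. Processes that both run in parallel and branch need two monoidal products, $\otimes$ and $\oplus$, and so live in a rig category.

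Bonchi, Di Giorgio and Santamaria [1] introduced tape diagrams for the case where $\oplus$ is a biproduct, and proved that they form the free such category. Equality of tapes is easy to test, since a tape is a matrix of multisets of string diagrams.

Many rig categories, such as those of functions, stochastic maps or unitaries, have no biproducts. Variants of tapes cover some of them, starting from *monoidal* signatures, whose generators do not branch [1, Remark 5.16], [2, 3]. A generator $AB\to X\oplus Y$, however, is drawn by breaking it into components, and this step uses biproducts. For such generators, [1] points to the three-dimensional sheet diagrams of [5].

Our main result, Theorem 5.2, says exactly when this use of biproducts is harmless, that is, when an equation proved with tapes holds in *every* rig category, or in every one with coproducts. For instance, tapes are complete for rig categories with coproducts whenever all summands of all arities contain a wire and no arity or coarity is $0$. There are just three obstructions to completeness, and all can be read off the signature.

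Theorem 7.3 shows that no finite list of further equations removes the obstructions. So the extra operations of tapes give a finite axiomatisation of the equations between direct sums and tensor products of linear maps, while the language of rig categories admits none.

**Structure of the paper.** Section 2 gives examples and Section 3 recalls tapes. Section 4 presents free rig categories by tapes with gates. Sections 5 and 6 prove the two directions of the main theorem, and Section 7 treats vector spaces. Related work is discussed in Section 8.

## 2 Leading example: a branching process

The tape of $f\colon AB\to X\oplus Y$ divides into two branches, containing boxes $f_0\colon AB\to X$ and $f_1\colon AB\to Y$. In a general rig category these boxes denote nothing. We may still calculate with them, and ask whether an equation so obtained is true when its two sides mention only $f$.

The answer depends on the signature. The following verdicts are instances of Theorem 5.2.

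| Generators | Rig categories with coproducts | All rig categories |
|---|---|---|
| $AB\to X\oplus Y$ | complete | complete |
| $A\to A\oplus A,\quad A\to AA,\quad A\to 1$ | complete | complete |
| $1\to Q,\quad XQ\to 1\oplus 1$ | complete | complete |
| $1\to QQ,\quad XQ\to 1\oplus 1$ | incomplete | incomplete |
| $1\to 1\oplus 1$ | incomplete | incomplete |
| $A\oplus B\to C\oplus D$ | complete | incomplete |

A tape records the possible executions of a process and forgets the order of independent events. The rig axioms can change that order only by exchanging consecutive events. The question is whether such exchanges suffice.

## 3 Rig categories and tape diagrams

We follow the conventions of [1]. Rig categories are symmetric, with invertible distributors, and may be assumed sesquistrict [1, Corollary 4.5]. We write $f;g$ for composition in diagrammatic order, and an object for its identity. A rig category is *fc*, *fp* or *fb* when $(\oplus,0)$ gives finite coproducts, products or biproducts. Fc rig categories are also called distributive monoidal categories.

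*Monomials* are words of sorts, and *polynomials* are words of monomials. A *rig signature* $\Sigma$ consists of generators
$$s\colon \bigoplus_{i<m}U_i\to\bigoplus_{j<n}V_j$$
between polynomials. We call $s$ a *split* if $n\ge2$, a *merge* if $m\ge2$, and *plain* if $m=n=1$. A generator can be both a split and a merge. The signature is *proper* if always $m,n\ge1$.

The *components* $s_{ij}\colon U_i\to V_j$ form a monoidal signature, whose string diagrams we call *circuits*. By [9], a circuit is an acyclic graph of boxes and wires, up to isomorphism fixing the boundary. The *past* of a box consists of the other boxes from which a directed route leads to it.

We use the following result [1, Theorems 4.9 and 5.11, Corollary 6.6].

> Tape diagrams over the components form the free fb rig category $\mathbf T_\Sigma$ on $\Sigma$. It is isomorphic to the category of matrices of finite multisets of circuits, where $\oplus$ is direct sum, $\otimes$ is Kronecker product, and $s$ is the matrix of its components.

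Thus a tape is a multiset of *paths*, each consisting of an input summand, an output summand and a circuit between them.

Let $\mathbf R_\Sigma$ and $\mathbf R^+_\Sigma$ be the free rig category and the free fc rig category on $\Sigma$. Tapes are *complete for rig categories over $\Sigma$* if the canonical functor $\mathbf R_\Sigma\to\mathbf T_\Sigma$ is faithful. In that case two terms have the same tape if and only if they are equal in every rig category. Completeness for fc and fp rig categories is defined likewise.

## 4 Gated tapes

We first need a description of $\mathbf R_\Sigma$. It is a flat, symmetric adaptation of the sheet diagram theorem [5], proved by the whiskering method of [1].

**Definition 4.1.** A *network* $P\to Q$ consists of finitely many gates and strips.

- A *gate* is labelled by a generator $s$ and a monomial $W$ of *spectator* wires. It has inputs $U_iW$ and outputs $V_jW$.
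- The *strips* match the summands of $P$ and the gate outputs bijectively with the gate inputs and the summands of $Q$, without directed cycles. Each strip carries wires, which give a sort-preserving bijection between the letters at its two ends.

Networks are taken up to isomorphism, including reordering the spectators of a gate.

Networks form a symmetric strict monoidal category under $;$ and $\oplus$. Those without gates are called *shuffles*. Shuffles form a rig subcategory of $\mathbf T_\Sigma$. We often leave them implicit.

For polynomials $X=\bigoplus X_k$ and $Y=\bigoplus Y_l$, the *whiskering* $X\otimes f\otimes Y$ consists of one copy of $f$ for each $(k,l)$, with $X_k$ and $Y_l$ added as spectators. Whiskering is functorial, associative and unital. With respect to it, symmetries and distributors are natural in each variable separately. In each of these equations, the two sides consist of the same copies connected in the same way. In particular,
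$$X\otimes f\otimes Y=b;\Big(\bigoplus_{k,l}f\otimes X_kY_l\Big);b' \tag{1}$$
for shuffles $b,b'$ depending only on the types.

For $f\colon P\to Q$ and $g\colon P'\to Q'$, the *sliding law* is
$$(f\otimes P');(Q\otimes g)=(P\otimes g);(f\otimes Q'). \tag{2}$$
When $f$ and $g$ are generators we call it an *interchange*.

**Theorem 4.2.** *Let $\Sigma$ be any rig signature and $E$ a set of equations between parallel networks. Quotient the networks by the least congruence for $;$ and $\oplus$ that contains $l\otimes W=r\otimes W$ whenever $W$ is a monomial and $l=r$ is an interchange or belongs to $E$. The result is the free sesquistrict rig category on $\Sigma$ subject to $E$.*

*Proof.* By (1), the congruence is closed under whiskering.

Consider (2). It holds for networks when $f$ is a shuffle. For fixed $g$, the $f$ satisfying it are closed under $;$ and $\oplus$. It is symmetric in $f$ and $g$, by naturality of the symmetry. So it suffices to check it for gates $s\otimes W$ and $t\otimes W'$. There it is, up to shuffles, an interchange whiskered by $WW'$.

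Define $f\otimes g$ to be either side of (2). This is a strictly associative and unital bifunctor, for which the symmetries and distributors are natural. The coherence axioms and sesquistrictness involve only shuffles, so they are inherited from $\mathbf T_\Sigma$.

Now take an interpretation in a sesquistrict rig category. By [9] we can evaluate a network as a string diagram for $\oplus$, reading a gate as $s\otimes W$ and a strip as a permutation of tensor factors. Functoriality of $\otimes$ makes this independent of the order of spectators.

Evaluation preserves distributors and symmetries by steps (i) and (ii) in the full proof of [1, Theorem 5.11], which do not use biproducts. It preserves right whiskering by monomials, by induction on the network, and hence all whiskerings by (1). It therefore respects interchanges and preserves $\otimes$. If the interpretation satisfies $E$, evaluation descends to the quotient. Uniqueness is clear. ∎

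To obtain $\mathbf R^+_\Sigma$, add generators $\nabla\colon1\oplus1\to1$ and $\eta\colon0\to1$ with the commutative monoid laws. The monoids $(\nabla\otimes P,\eta\otimes P)$ are natural by (2), and compatible with $\oplus$ by naturality of the distributors. Hence $\oplus$ is a coproduct [6]. Conversely, an fc rig category has exactly one such monoid on $1$. Adding the dual comonoid as well gives $\mathbf T_\Sigma$.

A *run* of a network is a directed route along strips from an input summand to an output summand. Crossing a gate $s$ from input $i$ to output $j$ contributes a box $s_{ij}$, and crossing $\nabla$ contributes nothing. A run thus gives a path together with a linear order on its boxes. The tape of a network is the multiset of the paths of its runs.

**Lemma 4.3.** *One application of an axiom of $\mathbf R_\Sigma$ or $\mathbf R^+_\Sigma$ induces a bijection on runs. It preserves paths, and changes the order within a run at most by exchanging two consecutive boxes.*

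*Proof.* This holds for the two sides of each axiom. A run of $h;((l\otimes W)\oplus P);h'$ crosses $l\otimes W$ at most once. ∎

## 5 Completeness without biproducts

**Definition 5.1.** The following notions are defined inductively.

- A component is *spontaneous* if all its input sorts are spontaneous, in particular if it has none. The output sorts of a spontaneous component are spontaneous.
- A component is *live* if it belongs to a split or has a live output sort. The input sorts of a live component are live.

So spontaneous components can be executed starting from nothing, and live ones can lead to a split. Consider three conditions on $\Sigma$.

- **(C1)** No spontaneous component belongs to a split or has two output wires with live sorts.
- **(C2)** The opposite signature satisfies (C1).
- **(C3)** No component of a merge is live.

Condition (C3) is self-dual: it says that no chain of components leads from a merge to a split.

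**Theorem 5.2 (Completeness).** *Let $\Sigma$ be a proper rig signature. Over $\Sigma$, tape diagrams are complete*

1. *for fc rig categories if and only if (C1) holds;*
2. *for fp rig categories if and only if (C2) holds;*
3. *for all rig categories if and only if (C1), (C2) and (C3) hold.*

Part 2 is dual to part 1. In part 1 we may replace each generator by its restrictions to the summands of its arity. This changes neither $\mathbf R^+_\Sigma$ nor (C1), and it removes all merges, so (C3) then holds.

The rest of this section proves sufficiency. We assume (C1) and (C3), and work in either $\mathbf R_\Sigma$ or $\mathbf R^+_\Sigma$.

The components of a generator are either all live or all not live, so we may speak of live gates. We regard $\nabla$ and $\eta$ as not live. A live gate has one input strip, and any other gate has one output strip. A *tree* is a network of live gates whose domain is a monomial.

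**Definition 5.3.** An *atom* is a tree $a\colon X\to\bigoplus_jY_j$ consisting of plain gates followed by one last gate, its *head*, such that:

- $X\ne1$, and every wire of $X$ is consumed by the head;
- every other gate is in the past of the head.

An *atomic tree* is, up to shuffles, either an identity or $(a\otimes W);\bigoplus_jt_j$ with $a$ an atom and each $t_j$ an atomic tree.

Write $a_j\colon X\to Y_j$ for the circuits of $a$. A circuit with domain $XW$ *begins with $a$* if it has the form $(a_j\otimes W);c$. In that case
$$j\text{ and }c\text{ are unique}, \tag{3}$$
because every box and output wire of $a_j$ can be located by following wires from $X$.

**Lemma 5.4.** *Let $U$ be a monomial. Every $f\colon U\oplus P\to Q$ equals $(t\oplus P);g$, where $t$ is an atomic tree, and no path of $g$ from an output of $t$ contains a split or begins with an atom.*

*Proof.* We first show that every network equals a sum of trees followed by a network without live gates. Remove a first gate and apply induction to the rest. If the removed gate is live, it joins the trees that follow it into one tree.

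Otherwise the gate is $s\otimes W$ with $s\colon P_s\to V$, and no sort in $V$ is live. The tree that follows cannot consume these wires, so it has the form $V\otimes t'$ with $t'\colon W\to Q'$. By (2),
$$(s\otimes W);(V\otimes t')=(P_s\otimes t');(s\otimes Q'),$$
which has the required form.

Call a circuit $e\colon1\to Z$ of plain live boxes a *preparation*. It remains to prove the following claim, which we then use with $e$ empty.

*If $t$ is a tree on $UZ$, then $(U\otimes e);t$ equals an atomic tree followed, on each output $Y$, by $Y\otimes e_Y$ for some preparation $e_Y$.*

We use induction on $t$. The case without gates is immediate, so let $s$ be the first gate. If it consumes only wires of $Z$, then it is spontaneous, hence plain by (C1), and we absorb it into $e$.

Otherwise, let $e_1$ be the part of $e$ in the past of $s$. By (C1), a box of $e_1$ has only one live output, namely the one leading towards $s$. Its other outputs cannot enter a live box. Hence $e=e_1\otimes e_2$ for a preparation $e_2$. Now $e_1$ and $s$ form an atom. Slide $e_2$ past $s$ into every branch, and apply the induction hypothesis there. ∎

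**Lemma 5.5.** *If every path of $f\colon XW\oplus P\to Q$ from $XW$ begins with the atom $a$, then $f=((a\otimes W)\oplus P);f'$ for some $f'$.*

*Proof.* Write $f=(t\oplus P);g$ as in Lemma 5.4. We show by induction on $t$ that $t$ factors through $a\otimes W$.

Every gate has an output, so there is a path from $XW$. It begins with $a$, so $t$ is not an identity. Thus $t=(a'\otimes W');\bigoplus_kt_k$ for an atom $a'$.

Suppose $a$ and $a'$ share an input wire. In any path their heads are then the same box, and so have the same past. Hence $a=a'$ up to shuffles, and we are done.

Suppose they share no input wire. Their heads are then distinct in every path. Starting from any other box of an atom and following its unique live output, the first box we reach that consumes an input wire is the head. So the two atoms have no box in common.

It follows that every path from the $k$-th output of $a'$ begins with $a$. By induction, each $t_k$ factors through $a$, applied to the same spectator wires of $a'$. The sliding law for $a'$ and $a$ now moves $a$ to the front. ∎

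*Proof of sufficiency in Theorem 5.2.* Let $f$ and $g$ have the same tape. We use induction on the total number of boxes in its paths.

Suppose a path from the summand $U$ contains a split. Then the tree given by Lemma 5.4 is not an identity, so all paths from $U$ begin with its first atom $a$. By Lemma 5.5,
$$f=((a\otimes W)\oplus P);f'\qquad\text{and}\qquad g=((a\otimes W)\oplus P);g'.$$
By (3), $f'$ and $g'$ have the same tape. It has fewer boxes, so $f'=g'$.

Suppose no path contains a split. In part 1, each input summand then has a single run. The restriction of $f$ to that summand is the circuit of this run followed by an injection. The same holds for $g$, so $f=g$.

In part 3, if some path contains a merge, apply the dual argument, using (C2) and (C3). Otherwise all gates are plain, since $\Sigma$ is proper and so each gate lies on a run. Both networks are then the same sum of circuits followed by the same shuffle. ∎

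## 6 Three obstructions

We now prove necessity. In Sections 6.1 and 6.2 we assume (C3), and construct networks without $\nabla$ or $\eta$ that have the same tape but differ even in $\mathbf R^+_\Sigma$. This settles part 1. Together with its dual, it also settles part 3 when (C3) holds. Section 6.3 treats the failure of (C3).

### 6.1 A spontaneous split

The first obstruction comes from the classical theory of medial groupoids [8, 13].

**Proposition 6.1.** *If a split is spontaneous, then two networks with the same tape differ in $\mathbf R^+_\Sigma$.*

*Proof.* Choose a circuit without inputs that contains a split, and in it a split $s$ with no split in its past. That past is live, hence plain by (C3). Together with $s$ it gives a network $c\colon1\to\bigoplus_{j<n}Y_j$ with $n\ge2$.

Address the nodes of an $n$-ary tree by words. Let $t$ apply a fresh copy of $c$ at each node of
$$I=\{\varepsilon,\,0,\,00,\,001,\,1,\,11,\,110\}.$$
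The circuits at the leaves $0011$ and $1100$ differ by a permutation of output wires. Let $b$ be the shuffle exchanging these leaves along that permutation. Then $t$ and $t;b$ have the same tape.

Consider algebras with one $n$-ary operation satisfying
$$\omega\big(\omega(x_{ij})_j\big)_i=\omega\big(\omega(x_{ij})_i\big)_j .$$
This theory is commutative, so its finitely generated free algebras form an fc rig category [11]. Interpret every sort as $1$, the split $s$ as $\omega$, and every other generator as a function between sets of free generators.

Then $t$ becomes the term of shape $I$ with distinct variables at its leaves. The defining law applies only at a node all of whose children lie in $I$. For $n\ge3$ there is none. For $n=2$ there is only the root, where the law exchanges the leaves $01$ and $10$. The variables at $0011$ and $1100$ never move, so $t\ne t;b$. ∎

### 6.2 A shared preparation

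The remaining obstructions force other events to occur *between* two independent events, which can then never be exchanged.

**Proposition 6.2.** *If no split is spontaneous, but a spontaneous component has two live outputs, then two networks with the same tape differ in $\mathbf R^+_\Sigma$.*

*Proof.* The component and its past give a plain circuit $e\colon1\to AA'Z$, with $A$ and $A'$ the two live outputs. Follow shortest chains from these sorts to splits, supplying all other inputs from outside. We obtain trees
$$u\colon XA\to\bigoplus_{j<p}Y_j,\qquad v\colon X'A'\to\bigoplus_{j<q}Y'_j,$$
each consisting of plain gates followed by one split. We use $u$ and $v$ also as names for these splits.

Put $n=\max(p,q)$. Take copies $c_0,\dots,c_{n-1}$ of a split, called *controls*, with domains $Z_0,\dots,Z_{n-1}$. Since no split is spontaneous, none of $X,X',Z_k$ is $1$.

Define a tree $f$ on $XX'Z_0\cdots Z_{n-1}$ as follows.

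1. Apply $e$, and apply $u$ to its output $A$. Let $j$ be the outcome.
2. Apply $c_j$. If its outcome is $0$, apply all the other controls.
3. If all $n$ controls gave $0$, apply $v$ to the output $A'$ of the same copy of $e$. Otherwise, apply $v$ to the output $A'$ of a fresh copy. Let $j'$ be the outcome.
4. If $j\ne j'$, apply any controls not yet applied.

Define $g$ by exchanging the roles of $(u,A)$ and $(v,A')$.

The paths of both trees are indexed by $j$, $j'$ and the outcomes of the controls, and have the same description. All controls occur, except when $j=j'$ and $c_j$ has a non-zero outcome, in which case only $c_j$ occurs. The splits $u$ and $v$ share a copy of $e$ exactly when all $n$ controls give $0$; call these paths *shared*. After matching their outputs, $f$ and $g$ therefore have the same tape.

We claim that in every network with this tape:

> (∗) On a shared run, the first and last splits are $u$ and $v$ in some order. If the first is $u$, with outcome $j<q$, then the second is $c_j$.

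A split is identified by the input wires in its past, and hence by any initial segment of a run that contains it. Likewise, an initial segment containing $u$ and $v$ determines whether the run is shared.

The first split lies on every run. It is not $c_k$, because $c_k$ is missing from a path with $j=j'\in\{0,1\}\setminus\{k\}$.

Suppose the last split of a shared run were a control. Leave that gate through output $1$ instead, and continue to an output summand. This gives a shared run on which a control has a non-zero outcome, which is impossible.

Finally, the second split is a control, and it lies on all runs where $u$ gives $j$. One of these contains no control but $c_j$. This proves (∗).

Thus $u$ and $v$ are never consecutive on a shared run. By Lemma 4.3 their order is invariant under the axioms. It differs in $f$ and $g$. ∎

### 6.3 A merge that feeds a split

**Proposition 6.3.** *If (C3) fails, then two networks with the same tape differ in $\mathbf R_\Sigma$.*

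*Proof.* Take a shortest chain from a merge to a split, supplying all other inputs from outside. It gives a network
$$H=H_1;\dots;H_k\colon\bigoplus_{i<m}X_i\to\bigoplus_{j<n}Y_j,\qquad m,n\ge2,\quad k\ge1.$$
Each $H_\ell$ is one gate. Only $H_1$ is a merge, only $H_k$ is a split, and $H_{\ell+1}$ consumes a wire produced by $H_\ell$.

*An auxiliary signature.* Take *sites* $u,v,c_0,\dots,c_{n-1},a_0,\dots,a_{m-1}$, and call all but $u,v$ *controls*. Let $\Sigma'$ have, for each site, its own sorts and its own chain of $k$ generators
$$\bigoplus_{i<m}\mathsf{in}_i\to\mathsf{mid}_1\to\dots\to\mathsf{mid}_{k-1}\to\bigoplus_{j<n}\mathsf{out}_j .$$
Our strips carry one wire per site, whose sort we call the *state* of the site. To *fire* a site is to apply its chain to $m$ strips that have the $m$ input states there and agree elsewhere. Sending each chain to $H$ defines an interpretation $\theta$ of $\Sigma'$ in $\mathbf R_\Sigma$.

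*The two networks.* Let $C$ be the sum of all tuples of input states of the $c$-sites. Define
$$E_j\colon C\to o\oplus K_j$$
by firing $c_j$ everywhere, and then firing all other $c$-sites where $c_j$ gave $0$. Here $o$ is the summand in which all states are $\mathsf{out}_0$. Firing what remains gives $\kappa_j\colon K_j\to K$. The composite $E_j;(o\oplus\kappa_j)$ is the tensor product $E$ of all the $c$-chains, independently of $j$.

The time-reversed construction on the $a$-sites gives
$$F_i\colon\bar o\oplus\bar K_i\to D,\qquad\bar\kappa_i\colon\bar K\to\bar K_i .$$
Here all states in $\bar o$ are $\mathsf{in}_0$, and $(\bar o\oplus\bar\kappa_i);F_i$ is the tensor product $F$ of all the $a$-chains.

Connect the output $o\bar o$ of $E_j\otimes\bar o$ to the input $o\bar o$ of $o\otimes F_i$, obtaining
$$E_j*F_i\colon C\bar o\oplus o\bar K_i\to oD\oplus K_j\bar o .$$

The domain of our networks has a block for each pair $(i,i')$ of input states of $u,v$. Its control part is $C\bar o\oplus o\bar K_i$ if $i=i'$, and $C\bar o\oplus o\bar K$ otherwise. The codomain has a block for each pair $(j,j')$ of output states. Its control part is $oD\oplus K_j\bar o$ if $j=j'$, and $oD\oplus K\bar o$ otherwise. Define $f$ as follows.

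1. On each block with $i\ne i'$, apply $\bar\kappa_{i'}$.
2. Fire $u$. This is possible because the control part no longer depends on $i$.
3. Where $u$ has outcome $j$ and $v$ has input state $i'$, apply $E_j*F_{i'}$.
4. Fire $v$. The control part no longer depends on $i'$.
5. On each block with $j\ne j'$, apply $\kappa_j$.

Define $g$ by exchanging the roles of $u$ and $v$.

Between the blocks $(i,i')$ and $(j,j')$, the control part of either tape is that of $E'*F'$. Here $E'$ is $E_j$ if $j=j'$ and $E$ otherwise, while $F'$ is $F_i$ if $i=i'$ and $F$ otherwise. So $f$ and $g$ have the same tape, and hence so do $\theta f$ and $\theta g$.

*They differ over $\Sigma'$.* In any network with this tape, consider the unique run from the summand with all states $\mathsf{in}_0$ to the summand with all states $\mathsf{out}_0$.

Each control is untouched by some path from this input: let $u$ and $v$ both give a suitable $j\in\{0,1\}$, and let $c_j$ give $1$. So a split must occur before the first control gate of our run. This split is the last gate of $u$ or of $v$. Dually, the first gate of $u$ or of $v$ occurs after the last control gate.

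Thus one of $u,v$ is fired entirely before the controls, and the other entirely after. By Lemma 4.3, which of them comes first is invariant. Hence $f\ne g$ in $\mathbf R_{\Sigma'}$.

*They differ over $\Sigma$.* Let $h$ be any $\Sigma'$-network parallel to $f$. Then $\theta h$ has the same gates and strips, and each of its wires belongs to a site.

First, $\theta h$ determines $h$, gate by gate from the inputs. The site of a merge is the one at which its incoming strips differ. Any other gate consumes a wire, which reveals its site. The site and the incoming states then determine the generator and the outgoing labels.

Second, every interchange in $\theta h$ comes from one in $h$. The pattern to be rewritten consists of gates $\gamma_i$ followed by gates $\delta_j$, with a strip $w_{ij}$ from output $j$ of $\gamma_i$ to input $i$ of $\delta_j$. Each $\delta_j$ consumes only spectators of $\gamma_i$, so these two gates have different sites. All the $\gamma_i$ have the same site, for one of two reasons.

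- Suppose there are at least two $\delta_j$. The strips $w_{00}$ and $w_{01}$ differ at the site $\alpha$ of $\gamma_0$. Since $\delta_j$ is not at $\alpha$, the strips $w_{ij}$ and $w_{0j}$ agree there. So $w_{i0}$ and $w_{i1}$ differ at $\alpha$, which is therefore the site of $\gamma_i$.
- Suppose there is only $\delta_0$. Then the $\gamma_i$ are not splits, so each produces a wire. The pattern requires these wires to be the same spectators of $\delta_0$ for all $i$. They therefore belong to one site.

Dually, all the $\delta_j$ have the same site. So these gates form an interchange pattern in $h$. The result of an interchange is determined by its gates, so $\theta$ carries one result to the other.

A derivation of $\theta f=\theta g$ would therefore lift to a derivation of $f=g$, which does not exist. ∎

This completes the proof of Theorem 5.2.

## 7 Back to vector spaces

Let $\mathbf{Vect}$ be the rig category of finite-dimensional vector spaces over a field of characteristic $0$. The next lemma is an instance of Lovász's counting argument [12].

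**Lemma 7.1.** *Parallel tapes that agree under every interpretation in $\mathbf{Vect}$ are equal.*

*Proof.* Fix a matrix entry, and write the difference of the two multisets as $\sum\lambda_dd$ over distinct circuits $d$. Regard a circuit as a labelled hypergraph with a boundary tuple: wires are vertices and boxes are hyperedges.

Any finite hypergraph $K$ of this type gives an interpretation. The vertices of each sort form a basis, and the matrix of a component counts the hyperedges with that label. The coefficient of $d$ at the boundary tuple of $K$ is the number $\hom(d,K)$ of boundary-preserving homomorphisms. So $\sum\lambda_d\hom(d,K)=0$ for all $K$.

Classify homomorphisms by their images. Induction on $K$ gives $\sum\lambda_d\operatorname{surj}(d,K)=0$, where $\operatorname{surj}$ counts the surjective ones. If some coefficient is non-zero, take for $K$ a circuit $d$ with $\lambda_d\ne0$ and as many wires plus boxes as possible. Then $\lambda_d\,|\mathrm{Aut}(d)|=0$, a contradiction. ∎

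**Corollary 7.2.** *Over a proper signature, $\mathbf{Vect}$ is complete for fc, fp or arbitrary rig categories exactly under the corresponding conditions of Theorem 5.2.*

In particular, some equation about a single linear map $A\oplus B\to C\oplus D$ always holds but does not follow from the rig axioms. One might hope to add the missing equations.

A *law* is an equation between parallel arrows of $\mathbf R^+_\Gamma$, for any rig signature $\Gamma$. A category *satisfies* it if it holds under every interpretation of the sorts as objects and of the generators as arrows. A law is *valid* if $\mathbf{Vect}$ satisfies it, or equivalently if its two sides have the same tape.

**Theorem 7.3.** *For every finite set of valid laws, some fc rig category satisfies them and violates a valid law that mentions neither $\nabla$ nor $\eta$. Hence the equations of $\mathbf{Vect}$ have no finite equational axiomatisation in the language of rig, fc rig or fp rig categories.*

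*Proof.* Represent the laws by pairs of networks, and choose $n\ge2$ greater than the number of runs of any of these networks. Let $\Sigma$ consist of
$$e\colon1\to AA',\quad u\colon XA\to1^{\oplus n},\quad v\colon X'A'\to1^{\oplus n},\quad c_k\colon Z_k\to1\oplus1\quad(k<n).$$
Let $f$ and $g$ be as in Proposition 6.2. The quotient of $\mathbf R^+_\Sigma$ by all instances $l[\theta]=r[\theta]$ of the given laws satisfies these laws. Suppose that $f=g$ in it.

By Theorem 4.2, a sequence of steps connects $f$ to $g$, and all networks in the sequence have the same tape. Some step changes the first split from $u$ to $v$. By (∗) and Lemma 4.3, this step is not an axiom of $\mathbf R^+_\Sigma$. So it replaces a subnetwork $l[\theta]\otimes W$ by $r[\theta]\otimes W$, for one of the laws read in one of its two directions.

For each $j<n$, choose a shared path $\pi_j$ on which $u$ gives $j$. By (∗), its first two splits before the step are $u$ and $c_j$, while after the step $u$ is last. Since $u$ and $c_j$ change order, both lie in the replaced subnetwork. No split occurs earlier, so all the $\pi_j$ enter that subnetwork through the same strip.

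The part of $\pi_j$ inside the subnetwork lies over a run $\lambda_j$ of $l$. It consists of a run of $\theta(s)$ for each box of $\lambda_j$, where $s$ is the generator of that box. Let $x$ be the box of $\lambda_j$ containing $u$. Let $\Omega$ be the set of boxes other than $x$ that do not have $x$ in their past.

Since the law is valid, $r$ has a run with the same path as $\lambda_j$. Substituting the same inner runs into it gives the run of $\pi_j$ after the step. The step therefore preserves the order within each box of $\lambda_j$, and the order between a box and its past. As $u$ and $c_j$ change order, $c_j$ lies in a box of $\Omega$. It is the first split met in those boxes.

Now the start of the inner run in a box is determined by the entry strip and by the inner runs in its past. From its start, a run is determined until it meets a split. So for any set of boxes of $\lambda_j$ closed under taking pasts, the first split met in that set, and the box containing it, depend only on $\lambda_j$.

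Applied to all boxes, this shows that $\lambda_j$ determines $x$, and hence $\Omega$. Applied to $\Omega$, it shows that $\lambda_j$ determines $c_j$. Thus $\lambda_0,\dots,\lambda_{n-1}$ are distinct, contradicting the choice of $n$.

The statement for fp rig categories follows by duality. ∎

## 8 Conclusion

**Related work.** The closest results are the freeness theorem for tapes [1] and the one for sheet diagrams [5]. Theorem 4.2 adapts the latter and serves here as a tool. Theorem 5.2 compares the resulting equality with the much simpler equality of tapes.

Later work extends tapes with monads [2], convex biproducts [3] and traces [4]. These papers change the calculus to fit new models. Here the original calculus is kept, and its range is determined.

Ježek and Kepka [8] showed that the identities of the operation $rx+sy$, for algebraically independent $r,s$, have no finite basis. Pollák and Szendrei [13] gave an independent infinite basis. Proposition 6.1 transfers this phenomenon to rig categories. Theorem 7.3 needs a different argument, because our laws allow substitution for operations and for objects. The construction in Section 6.3 was suggested by the interchangeable cube packings in Lagarias and Shor's counterexample to Keller's conjecture [10].

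Finite-dimensional spaces are complete for traced symmetric monoidal categories [7] and for dagger compact closed categories [14]. Corollary 7.2 gives the exact extent of the analogous statement for rig categories over proper signatures.

**Conclusion and future work.** Tapes remain complete without biproducts precisely when the obstructions of Section 6 are absent, and finitely many extra laws cannot extend this to all signatures. Theorem 5.2 does not classify signatures with a generator of arity or coarity $0$. Such a generator has no components, so its tape forgets it entirely. It would also be interesting to find the corresponding conditions for traced tapes and for rig groupoids.
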